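\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\newcommand{\de}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Small eigenvalues of $1$-forms and the volume of a circle bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jammes proved that, for a principal $T^k$-bundle $M$ collapsing to its base
with bounded curvature and diameter, the first positive eigenvalue on
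$1$-forms is at least $C\Vol(M)^2\geq C'\inj(M)^{2k}$. We give a short proof
that uses no structure theory of collapsed manifolds. An eigenform of
eigenvalue $\lambda$ defines a metric of volume $2\pi\Vol(M)/\sqrt\lambda$ on
$M\times S^1$, and we bound this volume by comparison geometry. The estimate
by $\Vol(M)^2$ thereby holds for every closed manifold of bounded curvature
and diameter. We also shorten the construction of the examples showing that
the exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension
$n$. The positive eigenvalues of the Hodge Laplacian
$\Delta=\de\delta+\delta\de$ on $p$-forms, listed with multiplicity, are
written
$$\lambda_{p,1}(M,g)\leq\lambda_{p,2}(M,g)\leq\cdots.$$

A lower bound on the Ricci curvature and an upper bound on the diameter keep
$\lambda_{0,1}$ away from zero \cite{LY80}. For forms, B.~Colbois and
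G.~Courtois \cite{CC90} found that even two-sided bounds on the sectional
curvature allow eigenvalues to tend to zero, but only if the volume does too.
They later determined the rate for circle bundles collapsing to their base
\cite{CC00}. This suggests the following question, taken from \cite{Ja04}.

\begin{question}\label{q}
With curvature and diameter bounded, is $\lambda_{p,1}(M,g)$ bounded below by
a multiple of $\inj(M,g)^2$, or of $\Vol(M,g)^2$?
\end{question}

Lower bounds in the absence of collapsing are given in \cite{Ma08},
\cite{HM24} and \cite{BMT26}. For $1$-forms, A.~Boulanger and G.~Courtois
\cite{BC22} obtained a bound in terms of an isoperimetric constant of closed
curves, and C.~G.~Rudd \cite{Ru26} has given a short proof of their result.
Question~\ref{q} itself was studied by P.~Jammes \cite{Ja04} for principal
torus bundles, in two theorems that we reprove here. The first rules out the
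bound by $\inj^2$. We write $A\asymp B$ when $A/B$ stays between two positive
constants.

\begin{theo}[\cite{Ja04}]\label{th:ex}
Let $k\geq1$ and let $(N,h)$ be closed and connected with $b_2(N)\geq k$.
Some principal $T^k$-bundle $M$ over $N$ carries metrics $g_\eps$,
$0<\eps\leq1$, of uniformly bounded curvature and diameter and of volume
$\eps$, such that for small $\eps$
$$\lambda_{p,1}(M,g_\eps)\asymp\inj(M,g_\eps)^{2k}\asymp\eps^2
\qquad(p=1,2).$$
If $b_1(N)>b_2(M)$, then also
$\lambda_{p,\,b_1(N)-b_2(M)}(M,g_\eps)\asymp\eps^2$ for $p=2,3$. The
constants depend only on $k$ and $(N,h)$.
\end{theo}

The second is the lower bound, and it is our main subject. Recall that a
surjection $\pi:M\to N$ is an $\eps$-Hausdorff approximation if
$|\dist(\pi x,\pi y)-\dist(x,y)|\leq\eps$ for all $x,y\in M$.

\begin{theo}[\cite{Ja04}]\label{th:main}
Fix $a,D>0$, $n\geq3$ and a Riemannian manifold $(N,h)$ of dimension less
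than $n$. There are $\eps_0,C,C'>0$, depending only on these data, with the
following property. Suppose that $(M^n,g)$ has $|K|\leq a$ and $\diam\leq D$,
and that $\pi:M\to N$ is a principal $T^k$-bundle and an $\eps$-Hausdorff
approximation with $\eps<\eps_0$. Then
\begin{equation}\label{eq:main}
\lambda_{1,1}(M,g)\geq C\Vol(M,g)^2\geq C'\inj(M,g)^{2k}.
\end{equation}
\end{theo}

The proof in \cite{Ja04} is the only earlier one known to us. It smooths the
metric, makes it invariant by the theory of Cheeger, Fukaya and Gromov
\cite{CFG92}, and deforms it until the fibres are totally geodesic and the
connection has harmonic curvature. It then passes to invariant forms and
estimates a determinant attached to the Euler class. We need none of these
steps. In fact the fibration plays no part in our proof of the first
inequality.

\begin{theo}\label{th:gen}
If $(M^n,g)$ has $|K|\leq a$ and $\diam\leq D$, then
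$$\lambda_{1,1}(M,g)\geq c(n,a,D)\Vol(M,g)^2.$$
\end{theo}

This answers the volume part of Question~\ref{q} for $p=1$, and with it the
question in \cite{Ja04} whether the bound extends to other families of
manifolds.

The idea is to use a normalized coexact eigenform $\omega$, of eigenvalue
$\lambda$, as a connection. Give $P=M\times\R/2\pi\Z$ the metric
$$g+\lambda^{-1}(\de t+\omega)^2,$$
whose volume is $2\pi\Vol(M)/\sqrt\lambda$. The eigenvalue equation bounds
the Ricci curvature of $P$ from below. Since $\omega$ is orthogonal to the
closed forms, $P$ has a spectral gap on \emph{functions}. Since the circle is
abelian, balls in $P$ grow polynomially. A spectral gap and polynomial growth
together bound the volume of $P$, and this is the theorem.

\begin{rema}
Several ingredients have precedents. The pointwise estimate of
Section~\ref{s:point} goes back to P.~Li \cite{Li80} and S.~Gallot, and is
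used for the same forms in \cite{BC22}. Rudd \cite{Ru26} treats $\de\omega$
as a magnetic field and exploits the orthogonality of $\omega$ to closed
forms, by way of weak KAM theory. Fact~\ref{f:gap} is a quantitative form of
Shigekawa's criterion \cite{Sh87} for a magnetic Laplacian to have a kernel;
see \cite{ELMP} for the Bochner method in that setting. Lemma~\ref{l:growth}
is a Riemannian version of the fact that abelian Cayley graphs of bounded
degree are not expanders \cite{AR94}. Its proof combines a covering argument
in the style of Ruzsa \cite{Ruz99} (compare \cite[\S10]{KW11}) with the test
function of Brooks \cite{Br81}. The examples are those of \cite{Ja04}, with a
number field replacing the Diophantine estimates. We have not seen the volume
of $P$ used to estimate $\lambda$ before.
\end{rema}

\begin{rema}
For Theorem~\ref{th:gen} we only use lower bounds on the Weitzenb\"ock
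curvature terms in degrees $1$ and $2$. Thus a lower bound on the curvature
operator is enough. In dimension $3$ so is a lower bound on the Ricci
curvature, as in \cite{BC22}.
\end{rema}

Our method leaves the following unanswered (see also \cite{Ja05}).

\begin{question}
Does Theorem~\ref{th:gen} hold for forms of every degree? Does it hold in
every dimension under a lower Ricci bound alone?
\end{question}

Sections~\ref{s:geom} and~\ref{s:point} contain the two lemmas we need.
Section~\ref{s:ex} proves Theorem~\ref{th:ex} and is not used afterwards.
Section~\ref{s:low} proves Theorems~\ref{th:gen} and~\ref{th:main}. The norm
$\|\cdot\|_2$ always refers to the Riemannian measure normalized to have mass
one. The positive constants $c$ and $C$ may change from line to line.

\section{Geometry of principal torus bundles}\label{s:geom}

\subsection{Connection metrics}
Let $\pi:P\to(B,h)$ be a principal torus bundle. Let
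$\vartheta_1,\dots,\vartheta_k$ be the components of a connection form in
some basis of the Lie algebra, and put
$\hat g=\pi^*h+\sum\vartheta_i^2$. The torus acts by isometries, and $\pi$ is
a Riemannian submersion whose fibres are flat, totally geodesic and mutually
isometric. Hence $\Vol P$ is $\Vol B$ times the volume of a fibre, and
$\Delta(f\circ\pi)=(\Delta f)\circ\pi$ for functions $f$ on $B$.

Suppose that $k=1$ and write $\de\vartheta=\pi^*F$. For a unit vertical
vector $V$ with $\vartheta(V)=1$ and a horizontal vector $X$, O'Neill's
formulas \cite[9.36]{Be87} read
\begin{equation}\label{eq:ric}
\begin{gathered}
\Ric_{\hat g}(V,V)=\tfrac12|F|^2,\qquad
\Ric_{\hat g}(X,V)=\tfrac12\,\delta F(X),\\
\Ric_{\hat g}(X,X)=\Ric_h(X,X)-\tfrac12|\iota_XF|^2 .
\end{gathered}
\end{equation}

\subsection{Volume under an abelian action}

\begin{lem}\label{l:growth}
Let $P$ be a closed connected Riemannian manifold with $\Ric\geq-\kappa$ and
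$\lambda_{0,1}(P)\geq\nu>0$. Suppose that an abelian group $G$ acts on $P$ by
isometries, and that every point is within distance $1$ of one orbit $Go$.
Then $\Vol P\leq C(\dim P,\kappa,\nu)$.
\end{lem}

\begin{proof}
Let $B_r$ be the closed ball of radius $r$ about $o$. Choose $S\subset G$ so
that the points $so$, $s\in S$, form a maximal family in $Go\cap B_4$ with
mutual distances greater than $1$. By the Bishop--Gromov inequality,
$|S|\leq q=q(\dim P,\kappa)$. Each point of $B_3$ is within $1$ of
$Go\cap B_4$, hence within $2$ of some $so$. So $B_3\subset SB_2$. Taking
$j$-neighbourhoods gives $B_{j+3}\subset SB_{j+2}$, and by induction
$B_{j+2}\subset S^jB_2$. As $G$ is abelian, the set $S^j$ of products of $j$
elements of $S$ has at most $(j+1)^q$ members. With $v=\Vol B_2$, we get
$$\Vol B_{j+2}\leq(j+1)^q\,v\qquad(j\geq0).$$

Let $\beta=\sqrt{\nu/2}$ and $f=e^{-\beta\dist(o,\cdot)}$. The Poincar\'e
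inequality gives
$$\int f^2-\frac1{\Vol P}\Big(\int f\Big)^2\leq\frac1\nu\int|\de f|^2
\leq\frac12\int f^2 .$$
Now $\int f^2\geq e^{-4\beta}v$, while
$\int f\leq v\sum_{j\geq0}(j+1)^qe^{-\beta j}$. Therefore
$\Vol P\leq2(\int f)^2/\int f^2\leq Cv$, and Bishop's inequality bounds $v$.
\end{proof}

\section{Pointwise estimates for small eigenvalues}\label{s:point}

We use two classical estimates of Li and Yau. If $\Ric\geq-\kappa$ and
$\diam M\leq1$, then
\begin{equation}\label{eq:ly}
\lambda_{0,1}(M)\geq c(n,\kappa)\qquad\text{and}\qquad
H_1(x,y)\leq C(n,\kappa)/\Vol M,
\end{equation}
where $H_t$ is the heat kernel on functions; see \cite{LY80} and
\cite[Corollary~3.1]{LY86}.

\begin{lem}\label{l:mean}
Suppose that $\Ric\geq-\kappa$ and $\diam M\leq1$. If a smooth function
$f\geq0$ satisfies $\Delta f\leq bf$, then
$\max f\leq C(n,\kappa,b)\,(\Vol M)^{-1}\int_Mf$.
\end{lem}

\begin{proof}
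The heat semigroup preserves positivity, so
$\partial_te^{-t\Delta}f=-e^{-t\Delta}\Delta f\geq-be^{-t\Delta}f$. Hence
$f\leq e^be^{-\Delta}f$, and \eqref{eq:ly} applies.
\end{proof}

In particular, let $|K|\leq a$ and $\diam M\leq1$, and let $\varphi$ be an
eigenform of eigenvalue at most $1$. The Weitzenb\"ock formula gives
$\Delta|\varphi|^2\leq C(n,a)|\varphi|^2$, so
\begin{equation}\label{eq:sup}
\|\varphi\|_\infty\leq C(n,a)\|\varphi\|_2 .
\end{equation}

\section{Small eigenvalues and the injectivity radius}\label{s:ex}

In this section we prove Theorem~\ref{th:ex}. Constants depend on $k$ and
$(N,h)$.

Take a totally real number field of degree $k$, for instance a subfield of
$\mathbb Q(\cos(2\pi/\ell))$ with $\ell$ prime and $\ell\equiv1\bmod2k$. Its
real embeddings send its ring of integers onto a lattice in $\R^k$. Rescale
this to a lattice $\Gamma$ of covolume $1/\Vol N$. The norm of a nonzero
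algebraic integer is a nonzero integer, so
\begin{equation}\label{eq:norm}
|x_1\cdots x_k|\geq c\qquad(x\in\Gamma\setminus\{0\}).
\end{equation}
Let $M$ be the fibre product of $k$ circle bundles over $N$ whose real Euler
classes are linearly independent. A basis of $\Gamma$ makes $M$ a principal
$\R^k/\Gamma$-bundle. Choose a connection $(\theta_1,\dots,\theta_k)$ with
values in $\R^k$ and write $\de\theta_i=\pi^*F_i$. The classes $[F_i]$ are
linearly independent. Set
$$g_\eps=\pi^*h+\eps^2\theta_1^2+\theta_2^2+\dots+\theta_k^2 .$$
The volume is $\eps$, and the diameter is bounded since $g_\eps\leq g_1$.
Complete a local orthonormal coframe of $N$ by
$\eps\theta_1,\theta_2,\dots,\theta_k$. The structure functions of the
resulting coframe are functions on $N$ that depend affinely on $\eps$, so the
curvature is bounded.

\begin{fact}
For small $\eps$, $\inj(M,g_\eps)\asymp\eps^{1/k}$.
\end{fact}

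\begin{proof}
By \eqref{eq:norm} and the arithmetic--geometric mean inequality,
$$\eps^2x_1^2+x_2^2+\dots+x_k^2\geq k(c\eps)^{2/k}
\qquad(x\in\Gamma\setminus\{0\}).$$
Together with Minkowski's theorem, this shows that the shortest closed
geodesic in a fibre has length $\asymp\eps^{1/k}$. The fibres are totally
geodesic and the curvature is bounded. By Klingenberg's lemma, it remains to
show that closed geodesics shorter than a fixed constant lie in a fibre.

Let $\sigma$ be the projection to $N$ of a unit speed closed geodesic of
length $l$. It satisfies the Lorentz equation
$\nabla_{\dot\sigma}\dot\sigma=\sum q_i(\iota_{\dot\sigma}F_i)^\sharp$ with
constants $|q_i|\leq1$, and so has constant speed $v\leq1$. If $l$ is small,
$\sigma$ lies in one chart of a fixed finite atlas, where
$|\ddot\sigma|\leq Cv$. Since $\int_0^l\dot\sigma=0$ in that chart, we get
$v\leq Clv$. Thus $v=0$ when $l<1/C$.
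\end{proof}

\begin{fact}
For every $p$, $\lambda_{p,1}(M,g_\eps)\geq c\,\eps^2$.
\end{fact}

\begin{proof}
As in \cite{Do82}, $\lambda_{p,1}$ is the infimum of
$\|\de\varphi\|_2^2\big/\inf_{\de\eta=0}\|\varphi-\eta\|_2^2$ over non-closed
forms $\varphi$ of degree $p-1$ or $p$. The normalized measure does not
depend on $\eps$. Only one direction is rescaled, so
$|\psi|_{g_1}\leq|\psi|_{g_\eps}\leq\eps^{-1}|\psi|_{g_1}$ for every form
$\psi$. Hence $\lambda_{p,1}(M,g_\eps)\geq\eps^2\lambda_{p,1}(M,g_1)$.
\end{proof}

\begin{fact}
The eigenvalues in Theorem~\ref{th:ex} are at most $C\eps^2$.
\end{fact}

\begin{proof}
We use the test forms of \cite{Ja04}. Let
$\varphi=\theta_1\wedge\pi^*\alpha$, where $\alpha$ is a harmonic form on $N$
of degree $0$ or $1$. Locally,
$*\varphi=\pm\eps^{-1}\theta_2\wedge\dots\wedge\theta_k\wedge\pi^*(*\alpha)$.
This form is closed, because $F_i\wedge*\alpha=0$ for degree reasons. So
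$\varphi$ is coclosed, and
$$|\de\varphi|=|F_1\wedge\alpha|\leq C|\alpha|=C\eps|\varphi|.$$

A harmonic $1$-form on $M$ is invariant under the torus. By Cartan's formula
it has the form $\pi^*\beta+\sum c_i\theta_i$ with constants $c_i$. Then
$\sum c_iF_i=-\de\beta$, which forces all $c_i=0$. Thus $\theta_1$ is
orthogonal to the harmonic forms, and so is coexact. This gives a coexact
eigenvalue at most $C\eps^2$ in degree $1$.

When $\alpha$ ranges over the harmonic $1$-forms, the forms $\varphi$
orthogonal to the harmonic $2$-forms make up a space of dimension at least
$b_1(N)-b_2(M)$. This gives that many coexact eigenvalues at most $C\eps^2$
in degree $2$. Applying $\de$ carries all these eigenvalues to the next
degree.
\end{proof}

The three facts prove Theorem~\ref{th:ex}.

\begin{rema}
By Minkowski's second theorem the fibres have diameter $O(\eps^{1/k})$. So
Theorem~\ref{th:main} applies to these examples, and both exponents in
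\eqref{eq:main} are optimal.
\end{rema}

\section{Lower bound for the spectrum}\label{s:low}

\subsection{The first eigenvalue and the volume}
We prove Theorem~\ref{th:gen}. After rescaling we may take $D=1$, and
constants then depend only on $n$ and $a$. Put $\lambda=\lambda_{1,1}(M,g)$.
If $\lambda\geq\min(1,\lambda_{0,1}(M))$ we are done, by \eqref{eq:ly} and
Bishop's bound $\Vol M\leq C$. Otherwise $\lambda<1$, and $\lambda$ has a
coexact eigenform $\omega$:
$$\delta\de\omega=\lambda\omega,\qquad\|\omega\|_2=1,\qquad
\|\de\omega\|_2=\sqrt\lambda .$$
On $P=M\times\R/2\pi\Z$, consider the connection metric
$$\hat g=g+\vartheta^2,\qquad\vartheta=\lambda^{-1/2}(\de t+\omega).$$
Its fibres have length $2\pi/\sqrt\lambda$. Lifting minimizing geodesics of
$M$ horizontally shows that every point of $P$ is within distance $1$ of
every fibre.

\begin{fact}\label{f:ric}
$\Ric_{\hat g}\geq-C$.
\end{fact}

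\begin{proof}
Both $\omega$ and $F=\lambda^{-1/2}\de\omega$ are eigenforms of eigenvalue
$\lambda$ and of norm $1$. By \eqref{eq:sup}, $F$ and
$\delta F=\sqrt\lambda\,\omega$ are bounded pointwise by $C$. Now use
\eqref{eq:ric}.
\end{proof}

\begin{fact}\label{f:gap}
$\lambda_{0,1}(P,\hat g)\geq c$.
\end{fact}

\begin{proof}
Let $\nu=\lambda_{0,1}(P,\hat g)$; we may assume that $\nu\leq1$. Rotations
of the circle preserve the eigenspace, so there is a complex eigenfunction
$U=u(x)e^{ijt}$ with $j\in\Z$ and $\|u\|_2=1$. If $j=0$, then
$\nu\geq\lambda_{0,1}(M)\geq c$. Suppose that $j\neq0$. From
$\de t=\sqrt\lambda\,\vartheta-\omega$ we get
\begin{equation}\label{eq:dU}
|\de U|^2=|\de u-iju\omega|^2+j^2\lambda|u|^2 .
\end{equation}
Thus $|\de U|^2$ is a function on $M$, and its mean is $\nu$. Bochner's
formula on $P$, applied to the real and imaginary parts of $U$, and
Fact~\ref{f:ric} give $\Delta|\de U|^2\leq C|\de U|^2$. The Laplacians of $P$
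and $M$ agree on functions on $M$. So Lemma~\ref{l:mean}, applied on $M$,
yields $|\de U|\leq C_0\sqrt\nu$ with $C_0=C_0(n,a)$.

If $C_0\sqrt\nu\geq\frac12$ we are done. If not, $U$ is $\frac12$-Lipschitz.
Since $\|u\|_2=1$, it has modulus $1$ along some fibre, and therefore
$|u|\geq\frac12$ everywhere. Then $\eta=\operatorname{Im}(\de u/u)$ is a
smooth closed $1$-form on $M$, and by \eqref{eq:dU}
$$|\eta-j\omega|\leq|\de u-iju\omega|/|u|\leq2|\de U|.$$
The coexact form $\omega$ is orthogonal to $\eta$. Hence
$$1\leq\|j\omega\|_2\leq\|\eta-j\omega\|_2\leq2\sqrt\nu.\qedhere$$
\end{proof}

By these two facts, Lemma~\ref{l:growth} applies to the circle action on $P$.
It gives
$$\frac{2\pi}{\sqrt\lambda}\Vol M=\Vol P\leq C,$$
which proves Theorem~\ref{th:gen}.\qed

\subsection{The volume and the injectivity radius}
To finish the proof of Theorem~\ref{th:main}, it remains to establish the
second inequality of \eqref{eq:main}. Let $m=\dim N=n-k$. We use Croke's
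inequality \cite[Proposition~14]{Cr80}: a ball of radius
$r\leq\frac12\inj M$ has volume at least $c(n)r^n$.

\begin{fact}
There are $\eps_0(N,h)>0$ and $c(n,N,h)>0$ such that, if a fibre bundle
$\pi:M\to N$ is an $\eps$-Hausdorff approximation with $\eps<\eps_0$, then
$\Vol M\geq c\,\inj(M)^{n-m}$.
\end{fact}

\begin{proof}
For $m=0$ this is Croke's inequality, so let $m\geq1$ and $Q=[-1,1]^m$. A
chart of $N$ and a cutoff function provide smooth maps $\iota:Q\to N$ and
$\phi:N\to\R^m$ with $\phi\circ\iota=\mathrm{id}$. Let $L$ be a Lipschitz
constant for the components of $\phi$, and take $\eps_0=1/(2L)$. Define
$\Phi:M\to\R^m$ by McShane's formula
$$\Phi_i(x)=\min_{y\in M}\big(\phi_i(\pi y)+L\dist(x,y)\big).$$
Each $\Phi_i$ is $L$-Lipschitz, and
$\phi_i\circ\pi-L\eps\leq\Phi_i\leq\phi_i\circ\pi$.

As $Q$ is contractible, $\iota$ has a continuous lift $s:Q\to M$. The
components of $z-\Phi(s(z))$ lie in $[0,\frac12]$. So for $w\in\frac12Q$ the
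map $z\mapsto w+z-\Phi(s(z))$ sends $Q$ to itself, and Brouwer's theorem
gives a point $z$ with $\Phi(s(z))=w$. Thus $\Phi(M)$ contains the cube
$\frac12Q$, of measure $1$.

Let $r=\frac12\inj M$ and take a maximal family of disjoint balls of radius
$r$ in $M$, say $q$ of them. The concentric balls of radius $2r$ cover $M$,
and $\Phi$ maps each into a cube of side $4Lr$. Hence $q(4Lr)^m\geq1$, and
$$\Vol M\geq q\,c(n)r^n\geq c(n)(4L)^{-m}r^{n-m}.\qedhere$$
\end{proof}

Together with Theorem~\ref{th:gen}, this proves Theorem~\ref{th:main}.\qed

\end{document}
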